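\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\begin{document}

\title{On traces and simple endotrivial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Robinson's reduction theorem for simple endotrivial
modules. It rests on the observation that the normalized trace of an endotrivial
module is multiplicative on the endomorphisms commuting with a given element of
order $p.$ The theorem of Navarro and Robinson on $p$-solvable groups is not
assumed, and is recovered along the way.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0,$ groups are
finite and modules are finite-dimensional. Following E.C. Dade \cite{dade}, we call a
$kG$-module $V$ endotrivial when ${\rm End}_{k}(V) \cong V \otimes V^{*}$ is the direct
sum of the trivial module and a projective module.

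\medskip
Suppose that $G$ has a subgroup of type $(p,p),$ that is, an elementary Abelian subgroup
of order $p^{2}.$ G. Navarro and G.R. Robinson \cite{navrob}, settling a conjecture of
J.F. Carlson, N. Mazza and J. Th\'evenaz \cite{cmt}, showed that a $p$-solvable group of
this kind has no simple endotrivial module of dimension greater than $1.$ Using that result,
Robinson \cite{rob} proved that, with no solvability assumption, a faithful simple
endotrivial $kG$-module $V$ must be of one of two kinds:

\medskip
\noindent i) $V$ remains simple on restriction to a quasi-simple subgroup $L$ whose order is
divisible by $p,$ and $F^{*}(G)=Z(G)L.$

\medskip
\noindent ii) $V$ is induced from a $1$-dimensional module of a strongly $p$-embedded
subgroup, and $F^{*}(G)=O_{p'}(G)$ is Abelian.

\medskip
We give a simpler proof of this theorem. The only earlier proof known to us is the one
contained in \cite{navrob} and \cite{rob} together. It involves a minimal counterexample,
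repeated tensor factorizations over central extensions, Green correspondence, Brauer's
Third Main Theorem, and the $5$-modular character degrees of $O_{8}^{+}(2)$ and its double
cover. Here the first four are replaced by one identity for traces (Lemma 1), and the last
by seven ordinary character degrees. No result of \cite{navrob} or \cite{rob} is assumed.
The classification of finite simple groups is still needed, through the same two standard
facts as in those papers. They are stated as (A) and (B) below, and neither concerns
representations.

\medskip
Lemma 1 is a concrete form of the familiar fact, going back to \cite{dade}, that the Brauer
quotient of ${\rm End}_{k}(V)$ at a non-trivial $p$-subgroup is $k.$ It is related to
P. Balmer's weak homomorphisms \cite{balmer}, and to the use of zeros of characters by
C. Lassueur, G. Malle and E. Schulte \cite{lms}. The conclusions of Lemmas 2 and 3 are
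known from \cite{navrob} and \cite{rob}, and our contribution is their derivation from
Lemma 1. The division into cases and the diagonal elements in the proof of Lemma 3 come from
\cite{navrob}. Lemma 4, the passage to a primitive module and the final congruence modulo $25$
follow \cite{rob}. The lifting argument is J.L. Alperin's \cite{alperin}, in the form given in
Section 2 of \cite{lms}.

\section{Preliminaries and reductions by traces}

As usual, $E(G)$ is the product of the components (the subnormal quasi-simple subgroups) of
$G,$ and $F^{*}(G)=F(G)E(G).$ Each component centralizes $F(G)$ and all other components, and
$F^{*}(G)$ contains its own centralizer. A group is almost simple if its socle is non-Abelian
simple. A proper subgroup $H$ of $G,$ of order divisible by $p,$ is strongly $p$-embedded if
$H \cap H^{g}$ has no element of order $p$ when $g \notin H.$ A simple module is primitive if it is not
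induced from a proper subgroup. We twice use the fact that if a group $Q$ of type $(p,p)$
acts on a $p'$-group $R,$ then
\begin{equation}\label{gen}
R=\langle C_{R}(x) : x \in Q^{\#}\rangle
\end{equation}
(see 6.2.4 of \cite{gor}). The two consequences of the classification are as follows.

\medskip
\noindent {\bf (A)} \emph{If $L$ is a quasi-simple $p'$-group, then ${\rm Aut}(L)$ has cyclic
Sylow $p$-subgroups.}

\medskip
\noindent {\bf (B)} \emph{Let $G$ be almost simple with socle $S.$ If $G$ has a subgroup of type
$(p,p)$ and a strongly $p$-embedded subgroup $H,$ then one of the following holds:}

\noindent \emph{a) $H \cap S$ is the normalizer in $S$ of a non-trivial Sylow $p$-subgroup of $S;$}

\noindent \emph{b) $p \geq 5,$ $S \cong A_{2p}$ and $H \cap S \cong (S_{p} \wr S_{2}) \cap A_{2p};$}

\noindent \emph{c) $p=5,$ $S \cong Fi_{22}$ and $H \cap S \cong {\rm Aut}(O_{8}^{+}(2)).$}

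\medskip
For (A), see 7.1.2 of \cite{gls}, bearing in mind that ${\rm Aut}(L)$ embeds in
${\rm Aut}(L/Z(L)).$ For (B), see 7.6.1 and 7.6.2 of \cite{gls}, or Propositions 2.5 and 2.7
of \cite{ps}. (These sources describe the subgroup generated by the normalizers in $S$ of the
non-trivial subgroups of a Sylow $p$-subgroup of $H \cap S.$ It lies in the proper subgroup $H \cap S$ of $S,$ and
in each case it is one of the known maximal subgroups of $S,$ so it equals $H \cap S.$)

\medskip
Now suppose that $p$ divides $|G|,$ and that $V$ is an endotrivial $kG$-module of dimension $n.$
Then $n^{2} \equiv 1$ (mod $|G|_{p}$). Hence ${\rm End}_{k}(V)=k1 \oplus {\rm sl}(V),$ where
${\rm sl}(V)$ consists of the endomorphisms of trace zero, and ${\rm sl}(V)$ is projective by the
Krull-Schmidt theorem. If $n>1,$ this projective module is non-zero, so the kernel of $V$ is a
$p'$-group. We write $\tau(a)={\rm tr}(a)/n$ for $a \in {\rm End}_{k}(V).$

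\medskip
\noindent {\bf Lemma 1:} \emph{Let $V$ be an endotrivial $kG$-module and let $x \in G$ have order
$p.$ Then
$$\tau(ab)=\tau(a)\tau(b)$$
whenever $a,b \in {\rm End}_{k}(V)$ both commute with $x.$ In particular:}

\noindent \emph{i) No element of $C_{G}(x)$ has trace zero on $V.$}

\noindent \emph{ii) If $V$ is a direct sum of subspaces of equal dimension, then at most one of the
associated projections commutes with $x.$}

\medskip
\noindent {\bf Proof:} The element $a-\tau(a)1$ is a fixed point of the free
$k\langle x \rangle$-module ${\rm sl}(V),$ so it equals $\sum_{i=0}^{p-1}x^{-i}cx^{i}$ for some $c.$
As $b$ commutes with $x,$
$$\tau(ab)-\tau(a)\tau(b)=\sum_{i=0}^{p-1}\tau(x^{-i}cbx^{i})=p\,\tau(cb)=0.$$
For i), note that $\tau(y)\tau(y^{-1})=1$ when $y \in C_{G}(x).$ For ii), if there are $m$
summands, then $\tau(e)=1/m \neq 0$ for each projection $e,$ whereas distinct projections have
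product zero. \hfill $\Box$

\medskip
\noindent {\bf Lemma 2:} \emph{Let $G$ have order divisible by $p,$ and let $V$ be a simple
endotrivial $kG$-module.}

\noindent \emph{i) If $V={\rm Ind}_{H}^{G}(W)$ with $H<G,$ then $H$ is strongly $p$-embedded and
$W$ is endotrivial.}

\noindent \emph{ii) If $V$ is faithful and $L$ is a component of $G$ of order divisible by $p,$ then
$L$ acts irreducibly on $V,$ $L=E(G),$ $F(G)=O_{p'}(G)=Z(G),$ and $G/Z(G)$ is almost simple with
socle isomorphic to $L/Z(L).$}

\medskip
\noindent {\bf Proof:} i) Both $[G:H]$ and ${\rm dim}_{k}(W)$ are prime to $p,$ so $p$ divides $|H|.$
The space $V$ is the direct sum of the translates of $W.$ If $g \notin H,$ then $H \cap H^{g}$ commutes with
the projections onto two distinct translates, so it has no element of order $p,$ by Lemma 1 ii). Also,
$k \oplus {\rm sl}(W)={\rm End}_{k}(W)$ is a summand of the $kH$-module
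${\rm End}_{k}(V)=k \oplus {\rm sl}(V),$ so ${\rm sl}(W)$ is projective.

\medskip
\noindent ii) Let $N \lhd G$ have order divisible by $p.$ By Clifford's Theorem, $V$ is a direct sum of
simple $kN$-modules of equal dimension. All the projections commute with $N,$ so there is only one summand, by
Lemma 1 ii). Repeating this down a subnormal series, we find that $L$ acts irreducibly. Hence
$C_{G}(L)=Z(G)$ is a group of scalars, and so a $p'$-group. It contains $F(G)$ and any other component, so
$F(G)=Z(G)$ and $L=E(G).$ Finally, $G/Z(G)$ lies between ${\rm Inn}(L)$ and ${\rm Aut}(L).$ It is therefore
almost simple with socle of order divisible by $p,$ and $O_{p'}(G)=Z(G).$ \hfill $\Box$

\medskip
The next Lemma takes the place of the main result of \cite{navrob}.

\medskip
\noindent {\bf Lemma 3:} \emph{Suppose that $G$ has a subgroup $Q$ of type $(p,p)$ and a faithful
primitive simple endotrivial module $V.$ Then $G$ has a component of order divisible by $p.$}

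\medskip
\noindent {\bf Proof:} We have $O_{p}(G)=1,$ since $V$ is faithful and simple. By primitivity, $V$ is
homogeneous for every normal subgroup, so Abelian normal subgroups consist of scalars.

\medskip
Let $F=F(G),$ a $p'$-group, and let $R=Z_{2}(F)$ be its second centre. An element $y$ of
$R \setminus Z(F)$ is conjugate in $F$ to $zy$ for some scalar $z \neq 1,$ so has trace zero. By Lemma 1 i),
$C_{R}(x) \leq Z(F)$ for all $x \in Q^{\#}.$ Thus $R=Z(F)$ by (\ref{gen}), so the nilpotent group $F$ is
Abelian, and hence central in $G.$ As $F \neq G$ and $F^{*}(G)$ contains its centralizer, $G$ has a component $L.$

\medskip
Suppose that $L$ is a $p'$-group. Since $V$ is homogeneous for $E(G)=LC_{E(G)}(L),$ it is homogeneous for $L.$
Thus $V \cong U \otimes {\rm Hom}_{kL}(U,V)$ for a faithful simple $kL$-module $U,$ with $L$ acting on the first
factor and $C_{G}(L)$ on the second. The Brauer character of $U$ is a non-linear ordinary irreducible character,
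so by Burnside's theorem it vanishes at some $y \in L.$ Hence
$${\rm tr}(yc)=0 \quad \mbox{for all } c \in C_{G}(L).$$
If $Q$ normalizes $L,$ then by (A) some $x \in Q^{\#}$ centralizes $L,$ and so commutes with $y.$ If some
$x \in Q$ does not normalize $L,$ then $L,L^{x},\ldots,L^{x^{p-1}}$ centralize one another, and $x$ commutes with
$yc,$ where $c=y^{x}\cdots y^{x^{p-1}} \in C_{G}(L).$ Either way, Lemma 1 i) is contradicted. \hfill $\Box$

\medskip
Our last Lemma puts (B) into the form we need.

\medskip
\noindent {\bf Lemma 4:} \emph{Suppose that $G$ has a subgroup of type $(p,p)$ and a strongly $p$-embedded
subgroup $H.$ Then $O_{p'}(G) \leq H.$ If $H/O_{p'}(H)$ is almost simple, then $p=5$ and
$H/O_{p'}(H) \cong {\rm Aut}(O_{8}^{+}(2)).$}

\medskip
\noindent {\bf Proof:} The subgroup $H$ contains the normalizer in $G$ of each of its non-trivial $p$-subgroups,
and hence contains a Sylow $p$-subgroup $P$ of $G.$ So $O_{p'}(G) \leq H$ by (\ref{gen}), and for the second
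claim we may assume that $O_{p'}(G)=1.$ Every minimal normal subgroup $S$ then meets $P$ non-trivially, so
$G=SN_{G}(P \cap S)=SH$ and $S \not\leq H.$ Hence $O_{p}(G)=1,$ and the socle of $G$ is a direct product of
non-Abelian simple groups, each meeting $P$ non-trivially. If there were several factors, each would centralize
a non-trivial subgroup of $P,$ and all would lie in $H.$ Thus $G$ is almost simple, with socle $S,$ say.

\medskip
A non-trivial normal subgroup $T$ of $H$ with $O_{p'}(T)=1$ embeds as a normal subgroup of $H/O_{p'}(H),$ so is
almost simple with the same socle. This rules out case a) of (B), on taking $T=P \cap S,$ and case b), on taking
$T=E(H \cap S) \cong A_{p} \times A_{p}.$ In case c), the choice $T=H \cap S$ gives the result. \hfill $\Box$

\section{Proof of Robinson's Theorem}

\noindent {\bf Theorem:} \emph{Let $V$ be a faithful simple endotrivial $kG$-module, where $G$ has a subgroup of
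type $(p,p).$ Then one of the following holds:}

\medskip
\noindent \emph{i) $E(G)$ is quasi-simple, has order divisible by $p$ and acts irreducibly on $V,$ and
$F^{*}(G)=Z(G)E(G).$}

\medskip
\noindent \emph{ii) $V={\rm Ind}_{H}^{G}(W)$ with $H$ strongly $p$-embedded in $G$ and ${\rm dim}_{k}(W)=1.$
Moreover, $A=O_{p'}(G)$ is Abelian and $A=F^{*}(G)=C_{G}(A).$}

\medskip
\noindent {\bf Proof:} If some component of $G$ has order divisible by $p,$ then i) holds by Lemma 2 ii). Suppose
that there is no such component. Since $O_{p}(G)=1,$ we then have $F^{*}(G) \leq A=O_{p'}(G).$ Write
$V={\rm Ind}_{H}^{G}(W)$ with $H$ minimal, so that $W$ is simple and primitive. By Lemma 3, $H \neq G.$ By Lemma 2 i), $H$ is
strongly $p$-embedded and $W$ is endotrivial. By Lemma 4, $A \leq H.$

\medskip
If ${\rm dim}_{k}(W)=1,$ then $A$ stabilizes each translate of $W,$ so acts diagonally on $V$ and is Abelian. Hence
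$A=F^{*}(G)=C_{G}(A),$ and ii) holds.

\medskip
It remains to exclude the possibility that $d={\rm dim}_{k}(W)>1.$ In that case the kernel of $W$ is a $p'$-group.
As $[G:H]$ is prime to $p,$ the image $X$ of $H$ in ${\rm GL}(W)$ has a subgroup of type $(p,p).$ By Lemma 3 and Lemma 2 ii),
$X$ has a component $L$ acting irreducibly on $W,$ and $H/O_{p'}(H) \cong X/Z(X)$ is almost simple with socle
$L/Z(L).$ Lemma 4 now gives $p=5$ and $X/Z(X) \cong {\rm Aut}(O_{8}^{+}(2)).$ The Schur multiplier of
$O_{8}^{+}(2)$ is a four-group whose involutions are permuted transitively by triality (\cite{atlas}, pp. 85--87).
Since $X$ induces triality and centralizes the scalar group $Z(L),$ we have $Z(L)=1$ and $L \cong O_{8}^{+}(2).$

\medskip
We may lift $W$ to characteristic zero as a module for $L.$ Indeed, $L \leq {\rm SL}_{d}(k),$ since $L$ is perfect. If
${\cal O}$ is the ring of Witt vectors of $k,$ the obstruction to lifting from ${\rm SL}_{d}({\cal O}/p^{m}{\cal O})$ to
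${\rm SL}_{d}({\cal O}/p^{m+1}{\cal O})$ lies in $H^{2}(L,{\rm sl}(W)),$ which is zero because ${\rm sl}(W)$ is projective.
The resulting representation over ${\cal O}$ has an irreducible character, since $W$ is a simple $kL$-module.

\medskip
Now $|L|_{5}=25,$ so $d \equiv \pm 1$ (mod $25$). But by \cite{atlas}, the non-linear irreducible characters of
$O_{8}^{+}(2)$ of degree prime to $5$ have degrees
$$28,\quad 84,\quad 567,\quad 972,\quad 1344,\quad 2268,\quad 4096,$$
and these are congruent to $3,9,17,22,19,18,21$ respectively (mod $25$). This contradiction completes the proof.
\hfill $\Box$

\section{Concluding Remarks}

The theorem of Navarro and Robinson follows from Section 2 without any use of (B). Suppose that $G$ is $p$-solvable,
has a subgroup of type $(p,p),$ and has a simple endotrivial module of dimension greater than $1.$ After factoring out
a $p'$-group, we may take the module to be faithful. Lemmas 2 and 3 then provide a strongly $p$-embedded subgroup.
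By the first paragraph of the proof of Lemma 4, $G/O_{p'}(G)$ is almost simple, which is impossible for a $p$-solvable group.

\medskip
Fact (B) was used only to show that ${\rm dim}_{k}(W)=1.$ Some information of this sort seems hard to avoid, because the
Theorem itself restricts every strongly $p$-embedded subgroup $Y$ of every group $X$ with a subgroup of type $(p,p)$:
each simple endotrivial $kY$-module $U$ must be monomial. To see this, we adapt the construction in Lemma 5 of \cite{rob}.
Take a prime $q \neq p,$ let $B$ be the permutation module over ${\rm GF}(q)$ on the cosets of $Y,$ and form the
semidirect product $G=BX.$ Let $\lambda : B \to k^{\times}$ be a non-trivial character depending only on the coordinate at
the coset $Y,$ and extend it to its inertia group $BY$ by making it trivial on $Y.$ Then
$V={\rm Ind}_{BY}^{G}(\lambda \otimes U)$ is simple. It is endotrivial, because $BY$ is strongly $p$-embedded, so that by Mackey's formula
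the restriction of $V$ to $BY$ is the sum of $\lambda \otimes U$ and a projective module. As $B$ does not act by scalars, the image of $G$ in ${\rm GL}(V)$ falls
under case ii). Thus $V$ is induced from a linear character of a subgroup containing $B,$ and after conjugation this character lies over
$\lambda.$ By Clifford's Theorem it induces to $\lambda \otimes U$ on $BY,$ so $U$ is monomial.

\end{document}
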